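# Optimal colour bounds for rainbow factors and tight Hamilton cycles in Dirac hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulson, Keevash, Perarnau and Yepremyan proved that an $r$-graph above the degree threshold for an $H$-factor has a rainbow $H$-factor, provided the colouring is locally bounded and each colour is used at most $\mu n^{r-1}$ times for a sufficiently small $\mu$. Under the same local condition, we replace this unspecified small constant by a fractional packing constant. The new constant is best possible for perfect matchings and clique factors, and for every $H$ in a slightly stronger form of the theorem. We also prove the optimal analogue for tight Hamilton cycles under a codegree condition.

## 1. Introduction

Throughout, $1\le d<r$, and $H$ is an $r$-graph with $h$ vertices and at least one edge. For an $n$-vertex $r$-graph $G$, let $\delta_d(G)$ be the minimum $d$-degree divided by $\binom{n-d}{r-d}$. Let $\delta^*$ be the infimum of those $\delta$ for which every large $G$ with $h\mid n$ and $\delta_d(G)\ge\delta$ has an $H$-factor.

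An edge-colouring is **$(k,\mu)$-bounded** if each colour is used at most $k$ times and each $(r-1)$-set lies in at most $\mu n$ edges of any one colour.

### Previous results

Coulson, Keevash, Perarnau and Yepremyan [4] proved that if $\delta_d(G)\ge\delta^*+\varepsilon$, $h\mid n$ and $1/n\ll\mu\ll\varepsilon$, then every $(\mu n^{r-1},\mu)$-bounded colouring of $G$ has a rainbow $H$-factor. They define the threshold by a lower limit, but their theorem shows that the two definitions agree up to normalisation. They asked for an analogue for Hamilton cycles in hypergraphs.

Kathapurkar, Morris and Perarnau [13] proved such an analogue for loose cycles, again with a small constant. They need no local condition, and remark that it can also be dropped for factors of linear hypergraphs. For tight cycles at the codegree threshold, Antoniuk, Kamčev and Ruciński [1] obtained properly coloured Hamilton cycles.

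For graphs, results with a small constant were proved by Coulson and Perarnau [5] and by Glock and Joos [9]. Asymptotically optimal colour bounds are known for complete and quasirandom host graphs [7, 14, 15]. Peng and Yan [16] showed that a properly coloured graph with minimum degree at least $n/2$ and colour classes of size at most $n/8$ has a Hamilton cycle with $n-o(n)$ colours, and that $1/8$ is optimal.

### New results

A *weighting* $x$ gives nonnegative weights to the copies of $H$ in $G$. Write $x(v)$ and $x(e)$ for the total weight, or *load*, at a vertex $v$ and an edge $e$. Define
$$\rho_H(G)=\max\{t:\ \text{some weighting has } x(v)=t \text{ for all } v \text{ and } x(e)\le1\text{ for all } e\},$$
$$\kappa(\delta)=\limsup_{n\to\infty}\ \min\left\{\frac{\rho_H(G)}{\binom{n-1}{r-1}}:\ |V(G)|=n,\ \delta_d(G)\ge\delta\right\}.$$
Thus $\rho_H(G)$ is a fractional relaxation of the maximum number of edge-disjoint $H$-factors.

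For a graph $J$ on $V(G)$, call an $H$-factor **$J$-free** if none of its copies of $H$ contains two vertices adjacent in $J$. Put $\psi(\delta)=(\delta+\sqrt{2\delta-1})/2$.

**Theorem 1.** Let $\delta^*<\delta\le1$ and $\varepsilon>0$.

**(a)** There is $\mu>0$ such that the following holds for all large $n$ divisible by $h$. If $\delta_d(G)\ge\delta+\varepsilon$, then every $\big((\kappa(\delta)-\varepsilon)\binom{n-1}{r-1},\mu\big)$-bounded colouring of $G$ has a rainbow $H$-factor. It can be chosen $J$-free for any given graph $J$ with $\Delta(J)\le\mu n$.

**(b)** For every $\mu>0$ there are arbitrarily large $n$ divisible by $h$, an $n$-vertex $G$ with $\delta_d(G)\ge\delta-\varepsilon$, a graph $J$ with $\Delta(J)\le\mu n$, and a $\big((\kappa(\delta)+\varepsilon)\binom{n-1}{r-1},\mu\big)$-bounded colouring with no rainbow $J$-free $H$-factor. If $H$ is complete, in particular a single edge, then $J$ can be empty.

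**(c)** We always have $\kappa(\delta)>0$. If $d=1$, then $\kappa(\delta)\ge(\delta-\delta^*)/\Delta(H)$, where $\Delta(H)$ is the maximum vertex degree. If $H$ is a single edge, $d=r-1$ and $\delta>1/2$, then $\kappa(\delta)\ge\psi(\delta)>1/4$.

Parts (a) and (c) contain the theorem of [4]. Parts (a) and (b) match wherever the monotone function $\kappa$ is continuous. Like $\delta^*$, the function $\kappa$ is an uncoloured extremal parameter, and we do not evaluate it in general.

Write $\operatorname{reg}(G)$ for $\rho_H(G)$ when $H$ is a single edge. This is the largest degree of a fractional regular spanning subgraph of $G$.

**Theorem 2.** For every $r\ge 2$ and $\varepsilon>0$ there is $\mu>0$ such that the following holds for large $n$. If $\delta_{r-1}(G)\ge\frac12+\varepsilon$ and
$$k\le(1-\varepsilon)\operatorname{reg}(G)/r,$$
then every $(k,\mu)$-bounded colouring of $G$ has a rainbow tight Hamilton cycle. In particular, $k\le\frac1{4n}\binom nr$ always suffices.

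Moreover, for $\delta>1/2$, Theorem 1(a) and (b) hold for tight Hamilton cycles, with $J$ empty and with the constant $\kappa(\delta)/r$. Here $\kappa$ refers to a single edge and $d=r-1$.

Since $1/2$ is the uncoloured codegree threshold [17], this answers the question of [4] for tight cycles under codegree conditions. To my knowledge, for $r\ge3$ this was open even for $k=o(n^{r-1})$.

If $G$ is vertex-regular, the hypothesis reads $k\le(1-\varepsilon)e(G)/n$. This is asymptotically optimal, because a Hamilton cycle needs $n$ colours. For $r=2$ we get a fully rainbow cycle with the constant $1/8$ of [16], at the cost of $\varepsilon n$ in the minimum degree.

### The technical theorem

We treat two cases together.

- **Case F.** $H$ and $d$ are arbitrary, $\delta_0=\delta^*$, $\lambda=1$ and $h\mid n$. The *target* is a $J$-free $H$-factor.
- **Case C.** $H$ is a single edge, $d=r-1$, $\delta_0=1/2$, $\lambda=r$ and $J$ is empty. The *target* is a tight Hamilton cycle.

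**Theorem 3.** For every $\varepsilon>0$ there is $\tau>0$ such that for every $C$ there is $\mu>0$ for which the following holds for large $n$. Let $G$ satisfy $\delta_d(G)\ge\delta_0+\varepsilon$ and have a $(k,\mu)$-bounded colouring, and let $\Delta(J)\le\mu n$. Suppose that a weighting $x$ gives each copy of $H$ weight at most $Cn^{1-h}$, and that
$$1-\tau\le x(v)\le1\quad\text{for all }v,\qquad \lambda k\,x(e)\le1-\varepsilon\quad\text{for all }e.$$
Then $G$ contains a rainbow target.

The proof combines absorption [17] with the "nibble with reserves" of Delcourt and Postle [6]. The main difficulty is that a vertex may see only about $1/\mu$ colours, so a random set of reserved colours fails at some vertices. We instead use the local lemma to choose an absorber that takes only a small share of the colours at every vertex. Absorbed vertices may then borrow colours from other parts of the absorber.

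We also use degree inheritance by sampling as in [4], weight shifting in the spirit of [10], a dyadic use of the local lemma as in Harvey [11], and random walks guided by a fractional matching as in [12].

## 2. Tools

A tight path *from $P$ to $P'$* begins with the ordered $(r-1)$-tuple $P$ and ends with the ordered $(r-1)$-tuple $P'$. Besides standard concentration inequalities, we use the following results.

**Hamilton-connectedness [8].** For $\varepsilon>0$, every large $r$-graph with $\delta_{r-1}\ge1/2+\varepsilon$ has a spanning tight path from $P$ to $P'$, for any disjoint $P,P'$. In particular, it has a perfect matching if $r$ divides its order.

**Regular subgraphs [3].** An $n$-vertex graph with minimum degree at least $\delta n\ge n/2$ has a spanning $s$-regular subgraph for every even $s\le\psi(\delta)n$.

**Beck–Fiala rounding [2].** Consider finitely many real variables and a family of sums of them, each variable appearing in at most $t$ sums. The variables can be rounded up or down to integers so that each sum changes by at most $t$.

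**Nibble with reserves [6].** For each $\ell\ge2$ there is $\alpha>0$ such that the following holds for large $D$. Let $\mathcal G_1,\mathcal G_2$ be $\ell$-uniform multihypergraphs with $V(\mathcal G_1)\cap V(\mathcal G_2)=A$, each of maximum degree at most $D$. Suppose that:

- every pair of vertices lies in at most $D^{3/4}$ edges of $\mathcal G_1\cup\mathcal G_2$;
- each edge of $\mathcal G_2$ has exactly one vertex in $A$;
- each vertex of $A$ has degree at least $D-D^{3/4}$ in $\mathcal G_1$ and at least $D^{1-\alpha}$ in $\mathcal G_2$.

Then $\mathcal G_1\cup\mathcal G_2$ has a matching covering $A$.

**Local lemma.** Suppose each bad event $E$ is determined by $|E|$ variables from an independent family. If every variable satisfies
$$\sum_{E\text{ using that variable}}2^{|E|}\,\mathbb P(E)\le\tfrac12,\tag{1}$$
then some outcome avoids all bad events. This is the asymmetric local lemma with weights $2^{|E|}\mathbb P(E)$.

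**Lemma 4 (sampling).** Let $\varepsilon>0$, let $M$ be large, and let $G$ have at least $M$ vertices. Let $|Y|\le2r$, and let $S$ be a uniformly random $M$-set of vertices containing $Y$. Then $\delta_d(G[S])\ge\delta_d(G)-\varepsilon$ with probability at least $1-M^{-3}$.

*Proof.* List $Y$ first and the rest of $S$ in random order. Condition on the entries in any $d$ positions. Their relative degree in $G[S]$ has mean at least $\delta_d(G)-O(1/M)$, and changing another entry changes it by $O(1/M)$. Azuma's inequality for sampling without replacement bounds the failure probability by $e^{-\Omega(M)}$. Take a union bound over at most $M^d$ choices of positions. ∎

**Lemma 5 (prescribed loads).** Let $m\ge100$ be divisible by $h$, and let $n$ be large. Suppose that, for each vertex $v$ of $G$, at least a $1-m^{-2}$ proportion of the $m$-sets containing $v$ span an $H$-factor. If $|b_v-1|\le m^{-2}$ for all $v$, then some weighting $z$ has $z(v)=b_v$ for all $v$, copy weights $O_m(n^{1-h})$ and edge loads $O_m(n^{1-r})$.

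*Proof.* Let $\Gamma$ be the family of $m$-sets spanning an $H$-factor, and let $D=\binom{n-1}{m-1}$. Give each member of $\Gamma$ weight
$$\frac{\sum_v b_v}{m|\Gamma|}=\frac{1\pm3m^{-2}}{D}.$$
Let $g_v$ be $b_v$ minus the resulting load at $v$. Then $\sum_v g_v=0$ and $|g_v|\le4m^{-2}$.

For $u\ne v$, let $L_{uv}$ be the family of $(m-1)$-sets $T$ with $T\cup\{u\},T\cup\{v\}\in\Gamma$. Then $|L_{uv}|\ge D/2$. For each ordered pair $(u,v)$ and each $T\in L_{uv}$, move weight $g_v/(n|L_{uv}|)$ from $T\cup\{u\}$ to $T\cup\{v\}$.

The load at $v$ changes by $\frac{n-1}{n}g_v-\frac1n\sum_{u\ne v}g_u=g_v$. Each weight changes by at most $16/(mD)$, so it stays in $[0,2/D]$.

Now replace each $m$-set by an $H$-factor on it. Each copy of $H$ lies in $\binom{n-h}{m-h}$ of the $m$-sets, and each edge lies in $O(n^{h-r})$ copies. This gives the stated bounds. ∎

For weights on the edges of a hypergraph, the load of a vertex or a pair is the total weight of the edges containing it.

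**Lemma 6 (fractional nibble with shared reserves).** For all $\ell,K\ge1$ and $0<\varepsilon<1$ there is $\zeta>0$ with the following property. Let $\mathcal H$ be a multihypergraph on $A\sqcup B$ with edges of size at most $\ell$. Let $\xi,\xi'$ be nonnegative edge weights such that:

1. the $\xi$-loads lie in $[1-\zeta,1]$ on $A$ and are at most $1-\varepsilon$ on $B$;
2. $\xi'$ is supported on edges with exactly one vertex in $A$, and its loads are at least $1$ on $A$ and at most $K$ on $B$;
3. every pair has load at most $\zeta$ under each of $\xi$ and $\xi'$.

Then $\mathcal H$ has a matching covering $A$.

*Proof.* Decrease $\xi'$ so that its loads on $A$ equal $1$. Put $\sigma=\varepsilon/4$, $q=(1-\sigma)^\ell$ and $D_0=1/\zeta$. Implicit constants depend only on $\ell,K,\varepsilon$.

Apply Beck–Fiala rounding to $D_0\xi$ and to $\frac{qD_0}{2K}\xi'$, preserving all vertex and pair loads to within $\ell^2$. This gives multihypergraphs $\mathcal X$ and $\mathcal Y$ with degrees $O(D_0)$ and codegrees $O(1)$. Add private vertices to $B$ so that every edge has exactly $\ell$ vertices in $B$.

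Put each vertex of $B$ independently into $B_2$ with probability $\sigma$, and otherwise into $B_1$. Let $\mathcal G_1=\mathcal X[A\cup B_1]$ and $\mathcal G_2=\mathcal Y[A\cup B_2]$. Consider the following random variables:

- the $\mathcal G_1$-degree of $u\in A$, which has mean $qD_0+O(1)$;
- the $\mathcal G_2$-degree of $u\in A$, which has mean $\Omega(D_0)$;
- for $u\in B$, the number of $\mathcal X$-edges at $u$ whose other $B$-vertices lie in $B_1$, which has mean at most $\frac{1-\varepsilon}{1-\sigma}qD_0+O(1)\le qD_0$.

Each depends on $O(D_0)$ choices, and each choice changes it by $O(1)$. By McDiarmid's inequality, it deviates from its mean by more than $D_0^{2/3}$ with probability $\exp(-\Omega(D_0^{1/3}))$. Each choice affects $O(D_0)$ of the variables, so the symmetric local lemma gives an outcome with no such deviation.

Degrees in $\mathcal G_2$ on $B_2$ are at most $qD_0/2+O(1)$. Pad all edges to size $2\ell$ with private vertices, and apply the nibble with reserves with $D=\lceil qD_0+2D_0^{2/3}\rceil$. ∎

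## 3. Proof of Theorem 3

Choose constants, with $m$ and $p$ integers and $h\mid m$, so that
$$\tau\ll\theta\ll1/m\ll\varepsilon,1/h\qquad\text{and}\qquad 1/n\ll\mu\ll\eta\ll\zeta\ll1/p\ll\gamma\ll\tau,1/C.$$
Implicit constants may depend on $r,h,\varepsilon$ and on their subscripts. Those in $O_p(\cdot)$ may also depend on $m,\gamma,C$. Write $V=V(G)$. Since $n^r/k\ge\sum_ex(e)\ge(1-\tau)n/h$, we have $k\le2hn^{r-1}$.

**Rich sets.** Call $S\subseteq V$ *rich* if $\delta_d(G[S])\ge\delta_0+\varepsilon/2$. Put $L=h2^h$. Suppose $S$ is rich and $|S|\ge m$, and obtain $G_0$ from $G[S]$ by deleting at most $2h$ vertices and at most $2L$ edges. Then $\delta_d(G_0)\ge\delta_0+\varepsilon/3$, which gives the following.

**(R)** $G_0$ has an $H$-factor if $h$ divides its order. In Case C, it has a spanning tight path between any two disjoint $(r-1)$-tuples. Also in Case C, for any four disjoint $(r-1)$-tuples $P,Y_1,Y_2,P'$, it is covered by two disjoint tight paths, one from $P$ to $Y_1$ and one from $Y_2$ to $P'$.

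For the last statement, split $V(G_0)$ randomly into halves containing $P\cup Y_1$ and $Y_2\cup P'$ respectively. Then apply Lemma 4 and Hamilton-connectedness to each half.

**Clean tuples.** Call a tuple of vertices *clean* if its entries are distinct, no two are adjacent in $J$, and the edges of $G$ inside it have distinct colours.

Consider a tuple of $s$ independent uniform vertices, an $r$-set $I$ of positions and a colour $c$.

- **(E1)** The positions $I$ span an edge of colour $c$ with probability at most $r!k/n^r=O(1/n)$.
- **(E2)** Conditional on all entries except one in $I$, this probability is at most $\mu$.
- **(E3)** Conditional on any one entry, the tuple is unclean with probability $O_s(\mu)$.

For (E3), note that the symmetric difference of two distinct $r$-sets of positions contains an unconditioned position, so (E2) applies. Repeated or $J$-adjacent entries have probability $O_s(\mu)$.

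### Step 1. The absorber

Let $N=2\lfloor\gamma n/2\rfloor$. We choose *blocks* $Q_i\in V^m$ for $i\in\mathbb Z_N$. The *window* $W_i$ consists of $Q_i$ followed by the first $h-1$ entries of $Q_{i+1}$.

A *$j$-configuration* is a pair $(i,Z)\in\mathbb Z_N\times V^j$. Its *footprint* $\Phi(i,Z)$ consists of:

- the index $i$;
- the entries of $Z$;
- the colours of all edges spanned by $r$ positions of the tuple $(W_i,Z)$, at least one of which is in $Z$.

Indices, vertices and colours are regarded as distinct objects, called *elements*. Let $\mathbb P_j$ be the uniform measure on $j$-configurations.

**Claim 7.** The blocks can be chosen so that the following hold.

- **(A1)** The blocks are disjoint, every window is clean and rich, and the edges of $\bigcup_iG[W_i]$ have distinct colours. Let $R$ be the set of these colours.
- **(A2)** Every vertex lies in $O_m(\gamma)n^{r-1}$ edges with colours in $R$.
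- **(A3)** For every $Y\subseteq V$ with $|Y|\le2r-2$, the set $W_i\cup Y$ is rich for at least $N/2$ indices $i$.
- **(A4)** For all $1\le j\le p$, all distinct elements $\omega,\omega'$ and all $u\in V$,
$$\mathbb P_j(\omega\in\Phi)\le \frac{K_j}n,\qquad \mathbb P_j(\omega,\omega'\in\Phi)\le\frac\eta n,\qquad \mathbb P_j\big(u\in Z,\ (W_i,Z)\text{ unclean}\big)\le\frac\eta n,$$
where $K_j=O_{j,m,\gamma}(1)$.

*Proof.* Choose the blocks independently and uniformly. They are the variables in the local lemma.

*Events for (A1).* Declare the following events bad:

- $W_i$ is not rich, which has probability $O(m^{-3})$ by Lemma 4;
- $(Q_i,Q_{i+1},Q_{i+2})$ is unclean, which has probability $O_m(\mu)$;
- two windows at cyclic distance at least two share a vertex or a colour, which has probability $O_m(1/n)$ for each pair.

Each event involves at most four blocks. Their total contribution to (1) is $O(m^{-3})+O_m(\mu+\gamma)<1/4$.

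*Test functions.* We use three kinds of functions of a tuple $W\in V^{m+h-1}$. Means are taken over uniform $W$.

1. For $v\in V$, take $n^{1-r}$ times the number of edges at $v$ whose colour appears inside $W$. By (E1), the mean is $O_m(1/n)$.
2. For $|Y|\le2r-2$, take $1/N$ times the indicator that $W\cup Y$ is not rich. The mean is $O(m^{-3}/N)$.
3. For each $j\le p$, take the probability, over uniform $Z\in V^j$, of each of the events
$$c\in\Phi;\qquad c,c'\in\Phi;\qquad u,c\in\Phi;\qquad u\in Z\text{ and }(W,Z)\text{ is unclean}.$$
Here $c\ne c'$ are colours, $u$ is a vertex, and $\Phi$ is formed using $W$. By (E1)–(E3), the mean is $O_{j,m}(1/n)$ for the first event and $O_p(\mu/n)$ for the other three.

For every fixed $W$, each test has value $O_p(\mu)$. This follows from the local bound on the colouring and from $1/n\ll\mu$.

For fixed $W$, the tests of the first and third kinds sum to $O_p(1)$. Indeed, $W$ contains $O_m(1)$ colours, each used $O(n^{r-1})$ times, and footprints have size $O_p(1)$. There are $O(n^{2r-2})$ tests of the second kind, each at most $1/N$. Hence
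$$\sum_f f(W)^{2r}=O_p(\mu)\qquad\text{for every }W.\tag{2}$$

We now add bad events whose avoidance guarantees
$$\sum_i f(W_i)\le100N\,\mathbb Ef+\eta^2\qquad\text{for every test }f.\tag{3}$$
Fix $f$ and $a\in\{1,\frac12,\frac14,\dots\}$ such that $\pi_a=\mathbb P(a/2<f(W)\le a)$ is positive. Put $t=t_a=\lceil22N\pi_a+a^{-1/2}\rceil$. For every set of $t+1$ indices of equal parity, declare it bad that $a/2<f(W_i)\le a$ for all of them.

These windows are independent, so such an event has probability $\pi_a^{t+1}$. It involves $2(t+1)$ blocks. Each block is used by two windows, so these events contribute to (1) at most
$$2\binom Nt(4\pi_a)^{t+1}\le8\pi_a\Big(\frac{4eN\pi_a}{t}\Big)^t\le8\pi_a2^{-1/\sqrt a}=O(\pi_aa^{2r}).$$
By (2), the sum over all $f$ and $a$ is $O_p(\mu)$. Thus (1) holds, and some outcome avoids all bad events.

In this outcome,
$$\sum_if(W_i)\le\sum_a2t_aa\le\sum_a\big(44N\pi_aa+4\sqrt a\big)\le88N\,\mathbb Ef+O_p(\sqrt\mu),$$
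where the sums are over those $a$ with $\pi_a>0$. This proves (3).

The first two kinds of tests give (A2) and (A3). Dividing (3) by $N$ for the third kind gives the corresponding cases of (A4).

The remaining cases of (A4) hold for any choice of blocks. A vertex has probability at most $j/n$, and an index has probability $1/N$. Two elements, neither a colour, have probability $O_p(n^{-2})$. An index and a colour have probability $O_p(\mu)/N$ by (E2). ∎

### Step 2. An exact weighting outside the absorber

Let $V'$ be the set of vertices outside the blocks, and let $n'=|V'|$. Obtain $G'$ from $G[V']$ by deleting all edges with colours in $R$. By (A2),
$$\text{every }v\in V'\text{ lies in }O_m(\gamma)n^{r-1}\text{ edges of }G\setminus G',\quad\text{and}\quad e(G\setminus G')=O_m(\gamma)n^r.\tag{4}$$

In Case C we delete further edges. While some $(r-1)$-set has positive degree less than $\gamma n$ in $G'$, delete all edges containing it.

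This preserves (4). Suppose $s$ sets are treated. Each has degree at least $n/2$ in $G$ and degree zero at the end. Hence $sn/2\le r\big(O_m(\gamma)n^r+s\gamma n\big)$, so $s=O_m(\gamma)n^{r-1}$. Each vertex loses at most $s+\gamma n\cdot n^{r-2}$ further edges.

Restrict $x$ to copies in $G'$. By (4) and the bound on copy weights, each vertex of $V'$ loses load $O_m(C\gamma)\le\tau$. In Case C, add $\gamma n^{1-r}$ to the weight of every edge of $G'$. In both cases, then multiply all weights by $1-\theta$. The load at $v$ is now $1-\theta b_v$, where $|b_v-1|\le3\tau/\theta\le m^{-2}$.

Fix $v\in V'$. With probability at least $1-m^{-3}-O_m(\gamma)$, a random $m$-subset of $V$ containing $v$ is rich, lies in $V'$, and contains no edge of $G\setminus G'$. So Lemma 5 applies to $G'$.

Add $\theta$ times the weighting from Lemma 5. We obtain a weighting $x'$ on $G'$ with
$$x'(v)=1,\qquad \lambda k\,x'(e)\le1-\varepsilon/2,\qquad\text{all copy weights at most }C'n^{1-h},\tag{5}$$
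where $C'=C+O_m(1)$.

In Case C, write $x'(S)$ for the load of an $(r-1)$-set $S$. By construction,
$$x'(S)\ge\tfrac12\gamma^2n^{2-r}\quad\text{whenever }S\text{ lies in an edge of }G'.\tag{6}$$

### Step 3. Reduction to a matching problem

Let $E_i$ be the set of edges of $G[W_i]$ that meet $Q_i$. The sets $E_i$ partition the edges of $\bigcup_iG[W_i]$. At most $2^h\le L$ edges of $G[W_i]$ lie outside $E_i$.

Put $\operatorname{res}(c)=i$ if $c$ is the colour of an edge in $E_i$. Let $\operatorname{res}$ fix all other elements.

Write $Q_i=(q_{im+1},\dots,q_{im+m})$, with subscripts modulo $mN$. For $0\le a,a'<h$, let
$$S_i(a,a')=\{q_j:\ im+a<j\le(i+1)m+a'\}\subseteq W_i.$$
In Case C, let $P_i$ be the tuple of the first $r-1$ entries of $Q_i$.

We define three kinds of *pieces*.

**Tiles (Case F).** A tile is a copy of $H$ in $G'$ whose vertex set is clean.

**Vertex insertions (both cases).** These are configurations $(i,Z)$ with $Z=(v)$ and $v\in V'$, such that $(W_i,v)$ is clean and $W_i\cup\{v\}$ is rich. Using (R), fix the following structures.

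- In Case F, for each $a$, fix an $H$-factor on $S_i(a,a')\cup\{v\}$, where $a'\equiv a-1\pmod h$. It uses only edges of $E_i$ and edges containing $v$.
- In Case C, fix a tight path from $P_i$ to $P_{i+1}$ with vertex set $W_i\cup\{v\}$.

**Path insertions (Case C).** These are configurations $(i,Z)$ where $Z$ is a $p$-vertex tight path in $G'$, say from $Y_1$ to $Y_2$, such that $(W_i,Z)$ is clean and $W_i\cup Y_1\cup Y_2$ is rich. By (R), fix disjoint tight paths from $P_i$ to $Y_1$ and from $Y_2$ to $P_{i+1}$ that partition this rich set. Together with $Z$, they form a tight path from $P_i$ to $P_{i+1}$ on $W_i\cup Z$.

The *link edges* of an insertion are the edges of its fixed structures that meet both $W_i$ and $Z$. There are at most $L$ of them, a bound independent of $m$. The *outer edges* of a piece are its link edges together with the edges of its tile or of its path $Z$.

Define a multihypergraph $\mathcal H$ on
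$$A=V',\qquad B=\mathbb Z_N\cup\{\text{colours not in }R\},$$
with one edge for each piece. That edge consists of the piece's vertices in $V'$, its index $i$ if it is an insertion, and $\operatorname{res}(c)$ for every colour $c$ on its outer edges. Edges have size at most $2p+L+1$.

**Claim 8.** If $\mathcal H$ has a matching covering $A$, then $G$ has a rainbow target.

*Proof.* Consider the pieces in the matching. Each window receives at most one insertion.

Call an edge of $E_j$ *blocked* if its colour appears on a link edge of one of these pieces. That piece uses the element $j$, so no other piece does. By cleanness, it is not an insertion into $W_j$. Hence, if $E_j$ has a blocked edge, then $W_j$ receives no insertion and $E_j$ has at most $L$ blocked edges.

In Case C, use the fixed path in each window with an insertion. In every other window, (R) gives a spanning tight path from $P_i$ to $P_{i+1}$ avoiding the blocked edges. These paths concatenate to a tight Hamilton cycle.

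In Case F, define $a_i\in\{0,\dots,h-1\}$ starting from $a_0=0$. Put $a_{i+1}\equiv a_i-1\pmod h$ if $W_i$ receives an insertion, and $a_{i+1}=a_i$ otherwise. The number of insertions is congruent to $n'\equiv0\pmod h$, so $a_N=a_0$. The sets $S_i(a_i,a_{i+1})$ therefore partition $V\setminus V'$.

Use the fixed factor for $a=a_i$ in each window with an insertion. In every other window, (R) gives an $H$-factor on $S_i(a_i,a_i)$ made of unblocked edges of $E_i$. Together with the tiles, these form an $H$-factor of $G$. It is $J$-free because every copy lies within a clean tuple.

In both cases the result is rainbow. The outer edges of one piece have distinct colours by cleanness. Outer edges of different pieces have distinct colours because the pieces form a matching. All other edges used are unblocked edges of $\bigcup_iE_i$, and these have distinct colours in $R$. Their colours appear on no link edge, and the remaining outer edges avoid $R$. ∎

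### Step 4. Finding the matching

We verify the hypotheses of Lemma 6, with $\varepsilon/4$ in place of $\varepsilon$.

The edge of $\mathcal H$ given by an insertion $(i,Z)$ lies in $\operatorname{res}(\Phi(i,Z))$. The same holds for a tile, for every $i$ and any ordering $Z$ of its vertices. Each element has $O_m(1)$ preimages under $\operatorname{res}$. So (A4) implies the following.

**(D)** Suppose each $j$-configuration has weight at most $Mn^{1-j}/N$. Then the sets $\operatorname{res}(\Phi(i,Z))$ put load $O_m(MK_j)$ on each element and load $O_m(M\eta)$ on each pair. For each $u\in V$, the configurations with $u\in Z$ and $(W_i,Z)$ unclean have total weight at most $M\eta$.

**The reserve weights $\xi'$.** Give every vertex insertion weight $4/N$. By (A3) and (A4), each $v\in V'$ has at least $N/2-\eta N\ge N/4$ insertions, so its load is at least $1$. By (D) with $j=1$ and $M=4$, loads on $B$ are at most some $K=O_{m,\gamma}(1)$, and pair loads are at most $\zeta$.

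**The main weights $\xi$ in Case F.** Give each tile its weight under $x'$. To apply (D), order the vertices of each copy of $H$ and divide its weight equally among the $N$ indices. This gives $j=h$ and $M=O(C')$.

Hence pair loads are at most $\zeta$, and omitting the unclean copies leaves vertex loads in $[1-\zeta,1]$. By (5), every colour has load at most $1-\varepsilon/2$. Indices have load zero.

**The main weights $\xi$ in Case C.** Generate a random tight walk $Z=(z_1,\dots,z_p)$ in $G'$ as follows. Start with each ordering of an edge $e$ with probability $x'(e)/((r-1)!\,n')$. If the last $r-1$ vertices form the set $S$, append $v$ with probability $x'(S\cup\{v\})/x'(S)$.

By induction along the walk, every $r$ consecutive vertices have the same distribution as the first $r$. Hence:

- each $z_l$ is uniform on $V'$;
- any $r$ consecutive vertices form a given edge $e$ with probability $rx'(e)/n'$;
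- either end of $Z$ equals a given $(r-1)$-tuple with probability at most $2C'n^{1-r}$.

By (5) and (6), each individual walk has probability $O_p(n^{-p})$.

Let $I(Z)$ be the set of indices $i$ for which $W_i$ together with both ends of $Z$ is rich. By (A3), $|I(Z)|\ge N/2$. For $i\in I(Z)$, give $(i,Z)$ the weight
$$\frac{n'}p\cdot\frac{\mathbb P(Z)}{|I(Z)|}.$$
Discard the configurations for which $(W_i,Z)$ is unclean. Those remaining are path insertions, and their weights define $\xi$.

Property (D) applies with $j=p$ and $M=O_p(1)$, so pair loads are at most $\zeta$. Before discarding, the configurations with $z_l=u$ have total weight $1/p$ for each $l$ and each $u\in V'$. After discarding, the load at $u$ therefore lies in $[1-O_p(\eta),1]\subseteq[1-\zeta,1]$.

It remains to bound the loads on $B$. By (5), the edges of the paths $Z$ put on a colour $c$ a load of at most
$$\frac{n'}p\cdot p\sum_{e\text{ of colour }c}\frac{r\,x'(e)}{n'}\le1-\varepsilon/2.$$
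They put no load on indices.

All other load on $B$ comes from the index and the link colours of an insertion. These lie in $\Phi(i,Y_1)\cup\Phi(i,Y_2)$, where $Y_1,Y_2$ are the ends of $Z$. For given $i$ and a given first end, the total weight of insertions is at most
$$\frac np\cdot2C'n^{1-r}\cdot\frac2N,$$
and the same holds for the last end. So (D), with $j=r-1$ and $M=4C'/p$, bounds this additional load by $O_m(C'K_{r-1}/p)$. This is at most $\varepsilon/4$, since $C'$ and $K_{r-1}$ do not depend on $p$.

In both cases, Lemma 6 gives a matching covering $A$. Claim 8 completes the proof of Theorem 3. ∎

## 4. The positive results

**Proof of Theorem 1(a).** Write $\kappa=\kappa(\delta)$. We may assume $\kappa>\varepsilon$. Choose $0<\varepsilon'\le\varepsilon$ with $\kappa-\varepsilon\le(1-\varepsilon')(\kappa-\varepsilon/2)$, and take $\tau$ from Theorem 3 for $\varepsilon'$.

Choose a large $M$ with $M^{-3}\le\tau$ such that every $M$-vertex $r$-graph with $\delta_d\ge\delta$ has
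$$\rho_H\ge t:=(\kappa-\varepsilon/2)\binom{M-1}{r-1}.$$
For each $M$-set $S$ with $\delta_d(G[S])\ge\delta$, choose a weighting $x_S$ on $G[S]$ with vertex loads $1$ and edge loads at most $1/t$. Put
$$x=\binom{n-1}{M-1}^{-1}\sum_Sx_S.$$
By Lemma 4, $1-\tau\le x(v)\le1$. Every copy has weight $O_M(n^{1-h})$, and
$$x(e)\le\frac{\binom{n-r}{M-r}}{t\binom{n-1}{M-1}}=\frac1{(\kappa-\varepsilon/2)\binom{n-1}{r-1}}.$$
Case F of Theorem 3 now applies. The same weighting in Case C gives the tight-cycle version with constant $\kappa(\delta)/r$. ∎

**Proof of Theorem 1(c).** Suppose $\delta_d(G)\ge\delta>\delta^*$. By Lemma 4, the hypothesis of Lemma 5 holds for some $m$ independent of $n$. Taking $b_v=1$ gives $\rho_H(G)=\Omega(n^{r-1})$, so $\kappa(\delta)>0$.

If $d=1$ and $h\mid n$, remove $H$-factors greedily. Each removal lowers vertex degrees by at most $\Delta(H)$. We obtain $(\delta-\delta^*-o(1))\binom{n-1}{r-1}/\Delta(H)$ edge-disjoint factors, which proves the second bound.

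Finally, let $\delta_{r-1}(G)\ge\delta>1/2$. There is an even $s=(\psi(\delta)-o(1))n$ such that the link graph of every $(r-2)$-set $S$ has a spanning $s$-regular subgraph $F_S$. Give an edge $e$ the weight
$$\binom r2^{-1}\,\big|\{S\subset e:\ |S|=r-2,\ e\setminus S\in F_S\}\big|\le1.$$
All the $F_S$ are $s$-regular on $n-r+2$ vertices, so all vertices receive the same load. The total weight is $\frac{s}{n-r+1}\binom nr$. Hence
$$\operatorname{reg}(G)\ge(\psi(\delta)-o(1))\binom{n-1}{r-1},\tag{7}$$
which proves the third bound. ∎

**Proof of the first part of Theorem 2.** Divide an optimal weighting for $\operatorname{reg}(G)$ by $\operatorname{reg}(G)$. Its vertex loads are $1$, and its edge weights are at most $1/\operatorname{reg}(G)$, which is $O(n^{1-r})$ by (7). Case C of Theorem 3 applies.

The explicit bound follows from (7), because $\frac1r\binom{n-1}{r-1}=\frac1n\binom nr$ and $(1-\varepsilon)\psi(\frac12+\varepsilon)>\frac14$ for $0<\varepsilon\le\frac12$. ∎

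## 5. Optimality

We prove Theorem 1(b) and its tight-cycle version. Write $\kappa=\kappa(\delta)$. Take a large $s\ge1/\mu$ and an $s$-vertex $r$-graph $G_0$ with
$$\delta_d(G_0)\ge\delta,\qquad \rho:=\rho_H(G_0)\le(\kappa+\varepsilon/4)\binom{s-1}{r-1}.$$

**Dual weights.** By linear programming duality, there are real vertex weights $y$ and nonnegative edge weights $w$ with $\sum_v y(v)=1$, $\sum_e w(e)=\rho$, and
$$\sum_{e\in E(H')}w(e)\ge\sum_{v\in V(H')}y(v)\qquad\text{for every copy }H'\text{ of }H.\tag{8}$$

Let $y^+=\max(y,0)$. As in the proof of Theorem 1(c), Lemma 5 applies to $G_0$ with $m$ independent of $s$. Use it with $b_v=1+m^{-2}$ where $y(v)>0$, and $b_v=1$ elsewhere. Summing (8) against the resulting weighting $z$ gives
$$1+m^{-2}\sum_vy^+(v)\le\sum_ew(e)z(e)=O_m(\rho s^{1-r}).$$
Thus $\sum_vy^+(v)=O(1)$, uniformly in $s$.

**The host.** Blow up each vertex of $G_0$ into a cluster of $a$ vertices, where $h\mid a$ and $a$ is large compared with $s$. Vertices and edges inherit the weights $y$ and $w$. If $d\ge2$, also add every $r$-set $e$ having two vertices in one cluster, with weight $w(e)=\sum_{v\in e}y^+(v)$.

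The resulting $r$-graph $G$ has $n=as$ vertices and $\delta_d(G)\ge\delta-\varepsilon$. Its total vertex weight is $a$. Each vertex lies in $O(a^{r-1}s^{r-2})$ added edges, so the total edge weight is
$$w(G)=a^r\big(\rho+O(s^{r-2})\big).$$

Let $J$ join all pairs inside clusters, so $\Delta(J)\le\mu n$. A copy of $H$ with no such pair projects to a copy in $G_0$, so it satisfies (8). Hence every $J$-free $H$-factor has edge weight at least $a$.

If $H$ is complete, then every copy of $H$ in $G$ satisfies (8), so $J$ is not needed. Indeed, suppose a copy has two vertices in one cluster. Then $d\ge2$, so $r\ge3$. The edges of the copy containing that pair are added edges, and they cover all its vertices. Their total weight is therefore at least the sum of $y^+$ over the copy.

**The colouring.** Put $k_0=(\kappa+\varepsilon/2)\binom{n-1}{r-1}$. Group the edges according to how many vertices they have in each cluster. There are $O_s(1)$ groups, each of size $\Theta_s(a^r)$, and $w$ is constant on each group.

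Colour each group of size $g$ uniformly at random with its own $\lceil g/k_0\rceil$ colours. By Chernoff's inequality, with high probability as $a\to\infty$, every colour is used at most $(1+o(1))k_0$ times, and every $(r-1)$-set lies in $O_s(\log a)$ edges of each colour. So the colouring is bounded as required.

A rainbow subgraph uses at most $g/k_0+1$ edges from a group of size $g$. Since $\binom{n-1}{r-1}\ge a^{r-1}\binom{s-1}{r-1}$, its weight is at most
$$\frac{w(G)}{k_0}+O_s(1)\le a\cdot\frac{\kappa+\varepsilon/4+O(1/s)}{\kappa+\varepsilon/2}+O_s(1)<a.$$
This proves Theorem 1(b).

For tight cycles, let $H$ be a single edge and colour with $k_0/r$ in place of $k_0$. Every rainbow subgraph then has weight less than $ra$. A tight Hamilton cycle covers each vertex exactly $r$ times, so by (8) it has weight at least $ra$. This completes the proof of Theorem 2. ∎
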